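# An explicit liftable Calabi–Yau threefold over $\mathbb F_5$ with a nonzero 1-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam disproved a conjecture of Joshi by showing that a Calabi–Yau threefold in characteristic 5 can lift to characteristic zero and still carry a nonzero regular 1-form. We give an elementary proof using one quintic with eight terms. Smoothness is checked by hand, and the space of 1-forms is computed without $p$-adic Hodge theory.

## 1. Introduction

A *Calabi–Yau threefold* is a smooth, projective, geometrically connected threefold $X$ with $\omega_X\cong\mathcal O_X$ and $H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X)=0$.

Joshi [J, Conjecture 7.7.1] conjectured that such an $X$ over a finite field lifts to characteristic zero if and only if $H^0(X,\Omega^1)=0$ and $b_3(X)\ne0$. Lam's theorem [L, Theorems 1.2 and 2.4] says that there is a liftable Calabi–Yau threefold over $\mathbb F_5$ with $H^0(X,\Omega^1)\neq0$, and in fact with $h^0(X,\Omega^1)=1$. We prove it in the following explicit form.

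**Theorem.** *Let $\mu_5$ act on $\mathbb P^4_{\mathbb Z_5}$ by $x_i\mapsto\zeta^ix_i$ for $0\le i\le4$. Let $\mathcal Y$ be the hypersurface defined by the invariant quintic*
$$F=x_0^5+x_1^5+x_2^5+x_3^5+x_4^5+x_0^3x_2x_3+x_1^3x_3x_4+x_1x_2x_4^3 .$$
*Then $\mathcal X=\mathcal Y/\mu_5$ is smooth and projective over $\mathbb Z_5$. Its special fibre $X$ is a Calabi–Yau threefold over $\mathbb F_5$, and $H^0(X,\Omega^1_X)\cong\mathbb F_5$.*

### Previous proofs

Quotients of quintics by $\mu_5$ go back to Godeaux. In characteristic 5 they were studied by Lang [La] for surfaces and by Kim and Reid [R, §6] for threefolds. Lam's proof has two parts.

1. **Existence of a smooth quotient.** This is deduced from the Kim–Reid theorem on quintics invariant under the Tate–Oort group scheme. An alternative proof [L, Appendix A] follows Lang: it studies generators of the invariant ring, embeds $\mathbb P^4/\mu_5$ in $\mathbb P^{25}$, and applies Bertini's theorem.
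2. **The equality $h^0(\Omega^1)=1$.** This uses the fundamental group of the complex fibre, the integral $p$-adic comparison theorem of Caruso and Faltings, the Deligne–Illusie theorem, and the Picard scheme.

It is classical that a nontrivial $\mu_p$-torsor gives a logarithmic 1-form; see [CD, Chapter 0, §1], [Li, §3] and [R, §6.2.2]. Lam notes this in [L, Remark 2.6]. That remark together with his appendix is the simplest earlier proof of nonvanishing that I know. It gives no upper bound on $h^0(\Omega^1)$. Addington and Bragg [AB, Remarks 1.2(a)] later obtained a counterexample in characteristic 3, as a $\mu_3$-quotient of a threefold from their work on derived equivalences.

### What is new

We keep the Godeaux construction and the classical logarithmic form. The new ingredient is the equation $F$, chosen so that its five partial derivatives can be analysed by inspection. This replaces all of part 1. It also gives an example over $\mathbb F_5$ itself, whereas choosing a general member of a family guarantees one only over a finite extension. Part 2 is replaced by a direct calculation of the kernel of pullback on 1-forms.

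The proof uses only textbook material [H, II.8, III.5, III.10]: the Jacobian criterion, adjunction, the Euler and conormal sequences, and the cohomology of line bundles on $\mathbb P^4$.

An independent appendix shortens the proof of Lam's separate theorem on a threefold of Cynk and van Straten.

## 2. Proof of the theorem

Put $k=\mathbb F_5$. Give $x_i$ the *weight* $i\in\mathbb Z/5$, and let $R\subset S=\mathbb Z_5[x_0,\dots,x_4]$ be the subring spanned by the monomials of weight zero. Then $F\in R$, and by definition
$$\mathcal Y=\operatorname{Proj}S/(F),\qquad \mathcal X=\operatorname{Proj}R/(F).$$
Both $R$ and $S$ are finite over $\mathbb Z_5[x_0^5,\dots,x_4^5]$. Hence $\mathcal X$ is projective, and $\pi:\mathcal Y\to\mathcal X$ is finite and surjective. Write $Y$ and $X$ for the special fibres. The sheaf $\mathcal O_X$ is the weight-zero direct summand of $\pi_*\mathcal O_Y$.

### Step 1. Charts

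No coordinate point lies on $\mathcal Y$, so the ten open sets $x_ix_j\ne0$, for $i<j$, cover $\mathcal Y$. Fix one of them and put $t=x_j/x_i$. Its weight $j-i$ generates $\mathbb Z/5$. For each of the three indices $l\ne i,j$, we can therefore choose an integer $a_l$ such that
$$y_l=t^{-a_l}x_l/x_i$$
has weight zero. Write $y$ for this triple of functions.

The open set $x_ix_j\neq0$ of $\mathbb P^4$ has coordinate ring $\mathbb Z_5[t^{\pm1},y]$. Its weight-zero part is $\mathbb Z_5[u^{\pm1},y]$, where $u=t^5$. So $F/x_i^5=f(u,y)$ for some $f$ in this subring, and on this chart
$$\mathcal X:\ f(u,y)=0,\qquad\qquad \mathcal Y:\ f(t^5,y)=0. \tag{1}$$
Each of the last three monomials of $F$ involves three different variables, so it vanishes when $y=0$. Thus
$$f(u,0)=1+u. \tag{2}$$

### Step 2. Smoothness

**Lemma.** *A singular point of $Y_{\bar k}$ has at most two nonzero coordinates.*

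*Proof.* In characteristic 5 we have $\partial_0F=3x_0^2x_2x_3$ and
$$
\begin{aligned}
\partial_2F&=x_0^3x_3+x_1x_4^3, &\qquad \partial_1F&=x_2x_4^3+3x_1^2x_3x_4,\\
\partial_3F&=x_0^3x_2+x_1^3x_4, & \partial_4F&=x_1^3x_3+3x_1x_2x_4^2 .
\end{aligned}
$$
Suppose all five vanish. From $\partial_0F=0$ we get $x_0x_3=0$ or $x_0x_2=0$. Then $\partial_2F=0$ or $\partial_3F=0$, respectively, gives $x_1x_4=0$. So the second term of each displayed derivative vanishes, and hence so does the first. We obtain
$$x_0x_2=x_2x_4=x_4x_1=x_1x_3=x_3x_0=0 .$$
These five pairs are the edges of a pentagon, and any three vertices of a pentagon include two adjacent ones. ∎

Now let $(u,y)$ be a $\bar k$-point of $X$ in one of the charts.

- If $y=0$, then $\partial f/\partial u=1$ there, by (2).
- If $y\ne0$, the point of $Y$ above it has at least three nonzero coordinates, so it is a smooth point of $Y$. The $t$-derivative of $f(t^5,y)$ is zero in characteristic 5. Hence some $\partial f/\partial y_l$ is nonzero there.

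By the Jacobian criterion, $\mathcal X\to\operatorname{Spec}\mathbb Z_5$ is smooth of relative dimension 3 along $X$. Its non-smooth locus is closed and misses the special fibre, so it is empty by properness. Thus $\mathcal X$ is a smooth projective lift of $X$.

### Step 3. The Calabi–Yau conditions

The sequences $0\to\mathcal O_{\mathbb P^4}(n-5)\to\mathcal O_{\mathbb P^4}(n)\to\mathcal O_Y(n)\to0$ give
$$H^0(\mathcal O_Y)=k,\qquad H^0(\mathcal O_Y(-1))=0,\qquad H^1(\mathcal O_Y(n))=H^2(\mathcal O_Y(n))=0\ \text{ for all }n. \tag{3}$$
Since $\mathcal O_X$ is a direct summand of $\pi_*\mathcal O_Y$, we get $H^0(\mathcal O_X)=k$ and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. In particular, the smooth threefold $X$ is geometrically integral.

Let $V\subset\operatorname{Proj}(R\otimes k)$ be the union of the ten charts $\operatorname{Spec}k[u^{\pm1},y]$. It is a smooth fourfold containing $X$ as a divisor. On each chart, $u$ and the $y_l$ form a basis of the same free abelian group, namely the Laurent monomials of degree zero and weight zero. A change of basis has determinant $\pm1$, so the rational form
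$$\theta=\frac{du}{u}\wedge\bigwedge_l\frac{dy_l}{y_l}$$
is independent of the chart up to sign. Fix one sign.

The monomial $x_0x_1x_2x_3x_4$ has weight $10\equiv0$. On each chart it therefore equals $x_i^5u^m\prod_ly_l$ for some integer $m$, and
$$\frac{x_0x_1x_2x_3x_4}{F}\,\theta=\pm\,u^{m-1}\,\frac{du\wedge\bigwedge_l dy_l}{f}.$$
So the left side generates $\omega_V(X)$ on every chart. By adjunction, $\omega_X\cong\mathcal O_X$.

### Step 4. A nonzero 1-form

On the chart of $X$ indexed by $i<j$, put $w=j-i$ and
$$\eta=\frac1w\,\frac{du}{u}.$$
Let $t',u',w'$ belong to a second chart. The monomial $g=t^{w'}/(t')^{w}$ has weight zero, so it is a unit on the overlap in $X$. Since $u^{w'}/(u')^{w}=g^5$, logarithmic differentiation gives $w'\,du/u=w\,du'/u'$. Hence the local forms glue to $\eta\in H^0(X,\Omega^1_X)$.

By (2), each chart of $X$ has only one point with $y=0$. At any other point some $\partial f/\partial y_l$ is nonzero, by Step 2. There $du$ is not a multiple of $df$, so $\eta$ does not vanish. This already disproves Joshi's conjecture.

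### Step 5. Every 1-form is a multiple of $\eta$

By the Lemma and (2), the hypersurface $Y$ has only finitely many singular points. In particular it is reduced, and its conormal sequence
$$0\to\mathcal O_Y(-5)\to\Omega^1_{\mathbb P^4}|_Y\to\Omega^1_Y\to0$$
is exact on the left. The Euler sequence embeds the middle term in $\mathcal O_Y(-1)^{\oplus5}$. So (3) gives $H^0(Y,\Omega^1_Y)=0$, and every $\alpha\in H^0(X,\Omega_X^1)$ pulls back to zero on $Y$.

Let $\operatorname{Spec}A$ be a chart of $X$. By (1), its preimage in $Y$ has coordinate ring $B=A[t]/(t^5-u)$. Since $d(t^5-u)=-du$,
$$\Omega^1_B=\bigl(B\otimes_A(\Omega^1_A/A\,du)\bigr)\oplus B\,dt .$$
As $B$ is free over $A$ with basis $1,t,\dots,t^4$, the kernel of $\Omega^1_A\to\Omega^1_B$ is $A\,du=A\eta$.

Thus on each chart $\alpha=c\,\eta$ for a regular function $c$. These functions agree on overlaps, because $X$ is smooth and integral and $\eta\ne0$. They define an element of $H^0(\mathcal O_X)=k$. Therefore $H^0(X,\Omega^1_X)=k\eta$, and the theorem is proved. ∎

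## Appendix. The Cynk–van Straten threefold

Nothing here is needed for the theorem above. We reprove [L, Theorem 1.4], replacing Lam's arguments for the vanishing of 1-forms and 2-forms by a calculation on $\mathbb P^3$. The remaining deductions follow his.

Like Lam, we start from the following results of [CvS, §5.2]. There is a smooth projective family $\mathcal Z$ of Calabi–Yau threefolds over $\mathbb Z_5[\sqrt5]$ with these properties.

- The special fibre $Z$ resolves a double cover $v^2=Q$ of $\mathbb P^3$ branched along eight planes. No three planes contain a line, and six of them are $x=\pm t$, $y=\pm t$, $z=\pm t$. The resolution is an isomorphism away from the 28 double lines.
- The pair $(h^{1,1},h^{1,2})$ is $(38,0)$ on the generic fibre and $(39,1)$ on $Z$.
- $Z$ does not lift to $\mathbb Z/25$.

**Proposition (Lam).**

1. *$H^0(Z,\Omega^1)=H^0(Z,\Omega^2)=0$. With Serre duality, this completes the Hodge diamond of $Z$.*
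2. *$H^i(\mathcal Z,\Omega^j)$ has nonzero torsion exactly when $i=2$ and $j\in\{1,2\}$.*
3. *$H^*_{\rm crys}(Z/\mathbb Z_5)$ and $H^*_{\rm dR}(\mathcal Z)$ are torsion free.*
4. *$Z$ has infinite Artin–Mazur height.*

*Proof.* (1) Take a $j$-form, with $j\in\{1,2\}$. Over the complement of the double lines, split it into its invariant and anti-invariant parts under $v\mapsto-v$. Near the branch locus the cover is $v^2=s$, with $s$ a local coordinate. So the invariant part descends to the base, and $v$ times the anti-invariant part descends to a form of the shape $s\gamma+ds\wedge\gamma'$.

Both extend over the double lines, which have codimension 2. The invariant part vanishes because $H^0(\mathbb P^3,\Omega^j)=0$. The other part gives $\beta\in H^0(\mathbb P^3,\Omega^j(4))$ whose pullback to each of the eight planes is zero. We show that $\beta=0$.

Let $j=1$. On each plane $H$, the restriction $\beta|_H$ is a section of the twisted conormal bundle $N_H^\vee(4)=\mathcal O_H(3)$. It vanishes on the seven lines where $H$ meets the other planes, since the two conormal directions there are independent. Hence $\beta|_H=0$. So $Q$ divides $\beta$, and $\beta/Q\in H^0(\Omega^1(-4))=0$.

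Let $j=2$. Since $\Omega^2(4)\cong T_{\mathbb P^3}$, the section $\beta$ is a vector field tangent to all eight planes. It comes from an endomorphism of the space of linear forms having their equations as eigenvectors. The four forms $x\pm t$, $y\pm t$ are dependent, while any three are independent, so they share an eigenvalue. The same holds for $x\pm t$, $z\pm t$. The endomorphism is therefore scalar, and $\beta=0$.

(2) Fix $j$, and let $\tau_i$ be the dimension of the kernel of $\sqrt5$ on $H^i(\mathcal Z,\Omega^j)$. By universal coefficients, $h^i(\Omega^j)$ jumps by $\tau_i+\tau_{i+1}$ on the special fibre. By (1), the jumps for $i=0,\dots,3$ are $(0,1,1,0)$ if $j\in\{1,2\}$, and are all zero otherwise. The claim follows.

(3) Deligne and Illusie [DI, 3.3 and 3.5] identify the obstruction $\xi\in H^2(T_Z)$ to lifting to $\mathbb Z/25$ with the extension class of $\tau_{\le1}\mathrm{Fr}_*\Omega_Z^\bullet$, up to sign. So the differential $H^1(\Omega^1)\to H^3(\mathcal O)$ of the conjugate spectral sequence is cup product with $\pm\xi$. It is nonzero by Serre duality, since $\xi\ne0$ and $\omega_Z$ is trivial.

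With (1), this gives $h^1_{\rm dR}(Z)=0$ and $h^2_{\rm dR}(Z)\le38$. By semicontinuity, Poincaré duality and constancy of the Euler characteristic, both fibres have de Rham Betti numbers $1,0,38,2,38,0,1$. These are also the ranks of crystalline cohomology, which becomes the de Rham cohomology of the generic fibre after tensoring with $\mathbb Q_5(\sqrt5)$ [BO]. Universal coefficients now exclude torsion in both theories.

(4) A Calabi–Yau variety of finite height lifts to $W_2$ [Y], and $Z$ does not. ∎

## References

[AB] N. Addington and D. Bragg, *Hodge numbers are not derived invariants in positive characteristic*, arXiv:2106.09949.

[BO] P. Berthelot and A. Ogus, *F-isocrystals and de Rham cohomology I*, Invent. Math. 72 (1983).

[CD] F. Cossec and I. Dolgachev, *Enriques Surfaces I*, Birkhäuser, 1989.

[CvS] S. Cynk and D. van Straten, *Small resolutions and non-liftable Calabi–Yau threefolds*, Manuscripta Math. 130 (2009), 233–249.

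[DI] P. Deligne and L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[J] K. Joshi, *Crystalline aspects of geography of low dimensional varieties I: numerology*, Eur. J. Math. 6 (2020).

[L] Y. H. J. Lam, *Calabi–Yau threefolds over finite fields and torsion in cohomologies*, arXiv:2009.09951.

[La] W. E. Lang, *Classical Godeaux surface in characteristic $p$*, Math. Ann. 256 (1981), 419–427.

[Li] C. Liedtke, *Non-classical Godeaux surfaces*, arXiv:0804.3353.

[R] M. Reid, *The Tate–Oort group scheme $\mathbb{TO}_p$*, Trudy Mat. Inst. Steklova 307 (2019), 267–290.

[Y] F. Yobuko, *Quasi-Frobenius splitting and lifting of Calabi–Yau varieties in characteristic $p$*, Math. Z. 292 (2019).
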